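\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{The diameter of a K\"{a}hler manifold of positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} Let $D_{n}$ be the supremum of the diameters of the
compact K\"{a}hler manifolds of complex dimension $n$ with $\Ric\geq g$.
Using cones whose Sasaki link changes with the radius, we prove that
$D_{n}=\pi\sqrt{2n}-O(1)$. Thus Myers' bound is asymptotically sharp for
K\"{a}hler metrics, already on $\CP^{n}$. We also determine $D_{n}$ in
every dimension with an error smaller than one. In particular, the product
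of $n$ round spheres is not extremal for any $n\geq 2$.

\section{Introduction}

By Myers' theorem, a complete Riemannian manifold of dimension $2n$ with
$\Ric\geq g$ has diameter at most $\pi\sqrt{2n-1}$. Equality holds only for
the round sphere \cite{cheng}, which is not K\"{a}hler if $n\geq 2$, although
other manifolds come arbitrarily close to equality \cite{anderson}. It is
therefore natural to ask for the number
$$
D_{n}:=\sup\{\diam (M,g):\ (M,g,J)\ \text{compact K\"{a}hler},\
\dim_{\C}M=n,\ \Ric\geq g\} .
$$
The projective space has the largest diameter under a lower bound on the
bisectional curvature \cite{liwang}, \cite{ds}, and the largest volume under
a lower bound on the Ricci curvature \cite{zhang}. It does not realise
$D_{n}$: its K\"{a}hler-Einstein metric has diameter $\pi\sqrt{(n+1)/2}$,
while the product of $n$ unit $2$-spheres has diameter $\pi\sqrt{n}$. In the
other direction, Liu \cite{liu} proved that $D_{n}<\pi\sqrt{2n-1}$ for
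$n\geq 2$, and Baudoin and Munteanu \cite{bm} made this gap explicit. To our
knowledge, $\pi\sqrt{n}$ has remained the best lower bound, and the ratio
between the known upper and lower bounds tends to $\sqrt{2}$. So even the
leading term of $D_{n}$ was undetermined.

We settle this problem with cones resembling those in David's study of Bochner-flat
metrics \cite{david}. She replaces the single Sasaki structure on the link
of a K\"{a}hler cone by a family of Sasaki structures, parametrised by the
radius. In her generalised K\"{a}hler cones the CR structure is fixed and
the Reeb field moves. We use the complementary deformation, with a fixed
Reeb field and a moving CR structure. We regard $\CP^{n}$ as the join of a
line and a subspace $\CP^{n-2}$, and we give the line a very long metric. A
path between distant points of the line must then cross almost the whole
join twice. An ordinary cone over the long line would be singular along
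$\CP^{n-2}$, with Ricci curvature unbounded from below. A cone with moving
link removes both defects, and the resulting loss of length does not depend
on $n$. Our main result is the following.

\begin{thm}\label{main}
For every $k\geq 2$ there is a constant $C_{k}$ such that, for every $n$,
the space $\CP^{n}$ carries a K\"{a}hler metric with $\Ric\geq g$ and $k$
points whose mutual distances are at least $\pi\sqrt{2n}-C_{k}$. In
particular, $D_{n}=\pi\sqrt{2n}-O(1)$.
\end{thm}

For two points we do better by letting a Monge-Amp\`{e}re equation choose
how the level sets change with the radius.

\begin{thm}\label{explicit}
For every $n\geq 2$,
$$
2\sqrt{2n+2}\,\arctan\sqrt{n}\ \leq\ D_{n}\ \leq\
\pi\sqrt{2n-1}-2\,\frac{\sqrt{2n-1}-1}{\sqrt{2n-1}+1}.
$$
The lower bound is obtained from metrics on $\CP^{n}$. It is larger than
$\pi\sqrt{n}$, and it differs from the upper bound by less than $1$.
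\end{thm}

We do not determine the exact value of $D_{n}$. Slowly varying links were
used by Colding and Naber \cite{cn}, and in K\"{a}hler geometry by Dai and
Zhang \cite{dz}, to produce non-unique tangent cones. The metrics of Theorem
\ref{explicit} consist, roughly, of two collapsed Calabi ends joined by a
neck. A similar picture occurs for Calabi-Yau metrics in \cite{sz}. The
upper bound combines two classical eigenvalue estimates, and our only
contribution to it is the choice of a test function.

Section \ref{basic} collects the results we quote and recalls the Calabi
ansatz. Section \ref{cones} constructs the cones with moving link, and
Section \ref{long} uses them to prove Theorem \ref{main}. Theorem
\ref{explicit} is proved in Section \ref{bounds}. We end with numerical
examples and a question.\\

\textit{Key words and phrases:} K\"{a}hler manifolds, Myers' theorem, cone
manifolds, Sasaki manifolds.

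\textit{Mathematics Subject Classification:} 53C55, 53C21, 32Q20.

\section{Conventions and known results}\label{basic}

A K\"{a}hler form $\omega=\ddb\phi$ has metric $g=\omega(\cdot ,J\cdot )$
and Ricci form $\rho=-\ddb\log\det(\phi_{j\bar{k}})$. Thus $\Ric\geq g$ means
$\rho\geq\omega$. We put $d^{c}=i(\bar{\partial}-\partial)$. For a real
function $x$, the form $i\partial x\wedge\bar{\partial}x$ corresponds to the
symmetric tensor $\frac{1}{2}(dx^{2}+(d^{c}x)^{2})$.

The points of $\CP^{n}$ are written $[z:w]$, with $z\in\C^{2}$ and
$w\in\C^{n-1}$. The Fubini-Study forms of $\CP^{n}$, $\CP^{1}$ and
$\CP^{n-2}$ are
$$
\omega_{FS}=\ddb\log(|z|^{2}+|w|^{2}),\qquad
\sigma_{0}=\ddb\log|z|^{2},\qquad \tau=\ddb\log|w|^{2}.
$$
Pull-backs are omitted from the notation.

\subsection{Quoted results}

\begin{enumerate}
\item[(A)] (Lichnerowicz \cite{lich}.) On a compact K\"{a}hler manifold with
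$\Ric\geq g$, the first non-zero eigenvalue of the Riemannian Laplacian is
at least $2$.

\item[(B)] (Cheng \cite{cheng}.) On a complete manifold of dimension $d$ with
$\Ric\geq g$, the first Dirichlet eigenvalue of a geodesic ball is at most
that of the ball of the same radius in the $d$-sphere with $\Ric=g$.

\item[(C)] (Cheeger-Colding \cite[Theorem 2.11]{cc}.) Let $M$ be compact of
dimension $d$, with $\Ric\geq 0$ and normalised volume measure $\nu$. Let
$\gamma_{pq}$ be the minimal geodesic from $p$ to $q$, which is unique for
almost every pair. For every continuous function $e\geq 0$,
$$
\iint\Big(\int_{\gamma_{pq}}e\Big)d\nu(p)\,d\nu(q)\leq
C(d)\,\diam(M)\int e\,d\nu .
$$

\item[(D)] (Bando-Mabuchi \cite{bando}; see also \cite{szek}.) If $\alpha$ is
a K\"{a}hler form in $[\omega_{FS}]$ and $0<\varepsilon<n+1$, there is a
unique K\"{a}hler form $\omega\in\varepsilon[\omega_{FS}]$ with
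$\rho=\omega+(n+1-\varepsilon)\alpha$. Up to scale, this is Aubin's
continuity path at time $\varepsilon/(n+1)$.

\item[(E)] (Pr\'{e}kopa \cite{prekopa}.) The marginals of a log-concave
function are log-concave.
\end{enumerate}

\subsection{The Calabi ansatz}\label{calabi}

We recall a standard computation (see \cite{hs}). Let $n\geq 3$ and put
$$
m:=n-2,\qquad L:=\frac{n+1}{2}.
$$
Let $\sigma=\sigma_{0}+\ddb u$ be a K\"{a}hler form on $\CP^{1}$, with Gauss
curvature $K$. Define
$$
\psi(z):=|z|^{2}e^{u([z])},\qquad x:=\log\frac{\psi(z)}{|w|^{2}}.
$$
The function $x$ is defined where $z\neq 0$ and $w\neq 0$, and
$\ddb x=\sigma-\tau$. Given a smooth positive function $\Theta$ on $(0,L)$,
let $\mu=\mu(x)$ solve $d\mu/dx=\Theta(\mu)$, and let $F$ be a primitive of
$\mu(x)$. Then
\begin{equation}\label{ansatz}
\omega:=L\tau+\ddb F(x)=\mu\sigma+(L-\mu)\tau+
\Theta\, i\partial x\wedge\bar{\partial}x
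\end{equation}
is a K\"{a}hler form, and its metric satisfies
\begin{equation}\label{metric}
g\geq\frac{d\mu^{2}}{2\Theta}+\mu\, g_{\sigma}.
\end{equation}

\begin{lem}\label{ricci}
Let $v:=\mu(L-\mu)^{m}$ and $H:=-\mu-(v\Theta)'/v$, where the prime denotes
$d/d\mu$. The Ricci form of (\ref{ansatz}) satisfies
$$
\rho-\omega=(K+H)\sigma+(L-2-H)\tau+
H'\Theta\, i\partial x\wedge\bar{\partial}x .
$$
\end{lem}

\begin{proof}
The form $\omega^{n}$ is a constant multiple of
$v\Theta\,\sigma\wedge\tau^{m}\wedge i\partial x\wedge\bar{\partial}x$. Hence
$\rho=K\sigma+(m+1)\tau-\ddb\log(v\Theta)$. The derivative of
$\log(v\Theta)$ with respect to $x$ is $-\mu-H$, so
$$
-\ddb\log(v\Theta)=(\mu+H)(\sigma-\tau)+
(1+H')\Theta\, i\partial x\wedge\bar{\partial}x .
$$
We subtract (\ref{ansatz}) and use $m+1-L=L-2$.
\end{proof}

\section{Cones with a moving link}\label{cones}

For a function $\phi$ on $\C^{2}$ we put
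$(\xi\phi)(z):=\frac{d}{ds}\phi(e^{s/2}z)|_{s=0}$. We call $\phi$ circular if
it is invariant under $z\mapsto e^{is}z$. For $0\leq c\leq 1$, the function
$$
\psi^{(c)}:=|z|^{2}e^{cu}
$$
is strictly plurisubharmonic on $\C^{2}\setminus\{0\}$ and satisfies
$\xi\psi^{(c)}=\psi^{(c)}$. It is the potential of the K\"{a}hler cone over
a Sasaki $3$-sphere whose transverse K\"{a}hler form is proportional to
$(1-c)\sigma_{0}+c\sigma$. We now let $c$ depend on the radius.

\begin{lem}\label{moving}
There is a smooth, circular, strictly plurisubharmonic function
$\tilde{\psi}$ on $\C^{2}$, equal to $\psi$ outside a compact set, such that
$$
\eta_{\infty}:=2\xi\tilde{\psi}-\tilde{\psi}-
\log\det(\tilde{\psi}_{j\bar{k}})
$$
is strictly plurisubharmonic on $\C^{2}$.
\end{lem}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to
$1$ on $[1,\infty)$. For $0<\epsilon<1$ define
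$$
\psi_{\epsilon}(z):=|z|^{2}\exp\big(\chi(\epsilon\log|z|^{2})\,u\big).
$$
This function is equal to $|z|^{2}$ on the unit ball and to $\psi$ near
infinity. For $r>0$,
$$
r^{-2}\psi_{\epsilon}(rz)=
|z|^{2}\exp\big(\chi(\epsilon\log r^{2}+\epsilon\log|z|^{2})\,u\big).
$$
On the shell $\frac{1}{2}\leq|z|\leq 2$, the right side is within $C\epsilon$
of $\psi^{(c)}$ in the $C^{4}$-norm, where $c=\chi(\epsilon\log r^{2})$ and
$C$ is independent of $r$ and $\epsilon$. The complex Hessians of the
functions $\psi^{(c)}=2\xi\psi^{(c)}-\psi^{(c)}$ are uniformly positive
definite on the shell.

The rescaling above commutes with $\xi$ and carries the complex Hessian at
$rz$ to the complex Hessian at $z$. We can therefore fix $\epsilon$ so small
that the complex Hessians of $\psi_{\epsilon}$ and
$2\xi\psi_{\epsilon}-\psi_{\epsilon}$ are at least $c_{0}\mathrm{Id}$ on
$\C^{2}$, for some $c_{0}>0$. The same rescaling shows that the complex
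Hessian of $\log\det((\psi_{\epsilon})_{j\bar{k}})$ is $O(|z|^{-2})$. It
vanishes on the unit ball, so its norm is bounded on $\C^{2}$ by a constant
$C_{1}$.

Let $\tilde{\psi}(z):=\lambda\psi_{\epsilon}(z/\sqrt{\lambda})$. This still
coincides with $\psi$ near infinity. The lower bound $c_{0}$ is unchanged,
while $C_{1}$ is replaced by $C_{1}/\lambda$. Any $\lambda>C_{1}/c_{0}$ has
the required property.
\end{proof}

Next we use such a potential on the fibres of the projection
$\CP^{n}\setminus\{w=0\}\to\CP^{m}$.

\begin{lem}\label{fibre}
Let $\phi$ be a circular, strictly plurisubharmonic function on a ball
centred at $0\in\C^{2}$, with $\xi\phi<L$. Then
$\omega:=L\tau+\ddb[\phi(z/|w|)]$ is a K\"{a}hler form. It satisfies
$\rho\geq\omega$ at every point where
$$
\eta:=-\log\det(\phi_{j\bar{k}})-m\log(1-\xi\phi/L)-\phi
$$
has non-negative complex Hessian and $\xi\eta\leq L$, both evaluated at
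$z/|w|$.
\end{lem}

\begin{proof}
The form $\omega$ is invariant under $U(m+1)$. We may thus work in the chart
$w=(1,w')$, along $w'=0$. For a circular function $f$,
$$
f(z/|w|)=f(z)-|w'|^{2}(\xi f)(z)+O(|w'|^{4}).
$$
Hence $\ddb[f(z/|w|)]=\ddb f-(\xi f)\tau$ along $w'=0$. In particular
$\omega=\ddb\phi+(L-\xi\phi)\tau$ there, and this form is positive.

The product of the Lebesgue measure of the chart with $(1+|w'|^{2})^{-n-1}$
is a $U(m+1)$-invariant volume form, whose Ricci form is
$(n+1)\tau=2L\tau$. The density of $\omega^{n}$ with respect to it is a
constant multiple of $\det(\phi_{j\bar{k}})(1-\xi\phi/L)^{m}$, evaluated at
$z/|w|$. It follows that
$$
\rho-\omega=L\tau+\ddb[\eta(z/|w|)],
$$
which is equal to $\ddb\eta+(L-\xi\eta)\tau$ along $w'=0$.
\end{proof}

\begin{prop}\label{cap}
Let $Q\subset\C^{2}$ be compact and put
$\phi_{n}:=L\log(1+\tilde{\psi}/L)$. For all sufficiently large $n$, the form
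$L\tau+\ddb[\phi_{n}(z/|w|)]$ is K\"{a}hler and satisfies $\rho\geq\omega$ on
the set $\{z/|w|\in Q\}$.
\end{prop}

\begin{proof}
As $n\to\infty$ we have $L\to\infty$ and $m/L\to 2$. On a closed ball
containing $Q$, the functions $\phi_{n}$ converge to $\tilde{\psi}$ with all
derivatives. The associated functions $\eta$ converge in the same way to
$\eta_{\infty}$. By Lemma \ref{moving}, the hypotheses of Lemma \ref{fibre}
hold for large $n$.
\end{proof}

\section{Long metrics on the projective space}\label{long}

In this section we prove Theorem \ref{main}. A thin cylinder closed by two
hemispheres can have area $2\pi$ and any large diameter. By uniformisation,
we can therefore choose $\sigma=\sigma_{0}+\ddb u$ and points
$p_{1},\dots ,p_{k}\in\CP^{1}$ whose mutual $g_{\sigma}$-distances are at
least $\pi^{2}$. Let $\tilde{\psi}$ be given by Lemma \ref{moving}. Fix $N>0$
such that
\begin{equation}\label{N}
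N\geq 2-\min K,\qquad \tilde{\psi}=\psi\ \text{ on }\{\psi\geq N\}.
\end{equation}
These choices depend only on $k$. We assume that $L\geq 2N$ and that
Proposition \ref{cap} applies to $Q=\{\psi\leq 2N\}$. This excludes finitely
many $n$, for which the theorem becomes trivial after increasing $C_{k}$.

\subsection{The profile}

Consider the two functions
$$
\Theta_{0}:=\frac{(\mu+N)(L-\mu)}{2L},\qquad
\Theta_{1}:=\frac{\mu(L-\mu)}{L}.
$$
A direct computation shows that Lemma \ref{ricci} associates to them the
increasing functions
$$
H_{0}=\frac{nN}{n+1}-1-\frac{N}{2\mu},\qquad H_{1}=\mu-2 .
$$

\begin{lem}\label{profile}
There is a smooth positive function $\Theta$ on $(0,L)$ such that:
\begin{enumerate}
\item $\Theta=\Theta_{1}$ on $(0,N]$ and near $L$, and
$\Theta\geq\Theta_{0}$ on $[N,L)$;
\item the associated function $H$ is non-decreasing;
\item $T:=\int_{N}^{L}(2\Theta)^{-1/2}d\mu\geq\pi\sqrt{L}-\pi\sqrt{2N}$.
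\end{enumerate}
\end{lem}

\begin{proof}
Put $E:=v(\Theta_{1}-\Theta_{0})=v(L-\mu)(\mu-N)/(2L)$. For $\delta>0$, let
$\kappa:\R\to(-\infty,\delta]$ be smooth, concave and non-decreasing, with
$\kappa(s)=s$ for $s\leq\delta/2$. Define
$$
\Theta:=\Theta_{0}+\kappa(E)/v .
$$
The function $E$ is non-positive on $(0,N]$, is positive on $(N,L)$, and tends
to $0$ at $L$. This gives (1) and the positivity of $\Theta$.

Since $E'=v(H_{0}-H_{1})$, we have $H=H_{0}+\kappa'(E)(H_{1}-H_{0})$ and
$$
H'=(1-\kappa'(E))H_{0}'+\kappa'(E)H_{1}'-\kappa''(E)\,v\,(H_{1}-H_{0})^{2}.
$$
All three terms are non-negative, which proves (2).

On $[N,L)$ we have $\Theta_{0}\leq\Theta\leq\Theta_{0}+\delta/v$. As
$\delta\to 0$, dominated convergence shows that $T$ tends to
$$
\int_{N}^{L}\frac{d\mu}{\sqrt{2\Theta_{0}}}=
\sqrt{L}\Big(\pi-2\arcsin\sqrt{\tfrac{2N}{L+N}}\Big)
>\pi\sqrt{L}-\pi\sqrt{2N}.
$$
Here we used $\arcsin s\leq\pi s/2$. Thus (3) holds for small $\delta$.
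\end{proof}

\subsection{The metric and its diameter}

\begin{prop}\label{global}
There is a K\"{a}hler form on $\CP^{n}$, with $\rho\geq\omega$, which is given
on $\{N\leq\mu<L\}$ by (\ref{ansatz}) with the profile of Lemma
\ref{profile}.
\end{prop}

\begin{proof}
The profile vanishes linearly at both ends, so $\mu(x)$ is a diffeomorphism
from $\R$ onto $(0,L)$. We normalise $\mu$ and $F$ by requiring that
$F=L\log(1+e^{x}/L)$ where $\mu\leq N$. Then $\mu\leq N$ is equivalent to
$$
\psi(z/|w|)\leq\frac{LN}{L-N},
$$
and the right side belongs to $(N,2N]$. On this region we replace $\psi$ by
$\tilde{\psi}$. By (\ref{N}), nothing changes near $\{\mu=N\}$. By Proposition
\ref{cap}, the new form extends over $\{z=0\}$, is K\"{a}hler, and satisfies
$\rho\geq\omega$ on the region.

On $\{N\leq\mu<L\}$, Lemma \ref{profile} gives $H'\geq 0$ and
$N-2\leq H\leq L-2$. Hence $\rho\geq\omega$, by Lemma \ref{ricci} and
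(\ref{N}).

Finally, $\Theta=\Theta_{1}$ near $L$. Near the line $\{w=0\}$ we therefore
have $\omega=L\,\ddb\log(|w|^{2}+c\,\psi(z))$, for a constant $c>0$. This form
is smooth and positive along the line, and the inequality $\rho\geq\omega$
extends by continuity.
\end{proof}

\textbf{Proof of Theorem \ref{main}:} We use the metric of Proposition
\ref{global}. Put $t:=\int_{N}^{\mu}(2\Theta)^{-1/2}$ where $\mu\geq N$, and
$t:=0$ elsewhere. This is a continuous function on $\CP^{n}$, equal to $T$ on
the line $\{w=0\}$. Since $2\Theta\geq\mu(L-\mu)/L$ on $[N,L)$,
$$
t\leq 2\sqrt{L}\arcsin\sqrt{\mu/L}\leq\pi\sqrt{\mu}.
$$
By (\ref{metric}), $g\geq dt^{2}+\pi^{-2}t^{2}g_{\sigma}$ on
$\{N<\mu<L\}$. Fix an index $j$ and let
$$
\vartheta:=\min\{\pi,\ \pi^{-1}d_{\sigma}(p_{j},[z])\}.
$$
Then $g\geq dt^{2}+t^{2}d\vartheta^{2}$ almost everywhere on this set, so the
function $t\cos\vartheta$ is $1$-Lipschitz on $\CP^{n}$. It takes the value
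$T$ at $[p_{j}:0]$ and the value $-T$ at $[p_{l}:0]$ for $l\neq j$. The
distance between these points is thus at least
$$
2T\geq\pi\sqrt{2n+2}-2\pi\sqrt{2N}.
$$
The last assertion of the theorem follows from Myers' bound. \qed

\section{Bounds in every dimension}\label{bounds}

In this section $n\geq 2$ is fixed.

\subsection{The upper bound}

\begin{prop}\label{upper}
Let $R:=\sqrt{2n-1}$. Then $D_{n}\leq\pi R-2(R-1)/(R+1)$.
\end{prop}

\begin{proof}
The sphere $S^{2n}$ of radius $R$ has $\Ric=g$. Let $r$ be the distance from
one of its points and $s:=\cos(r/R)$. On functions of $s$,
$$
R^{2}\Delta=(1-s^{2})\partial_{s}^{2}-2n\,s\,\partial_{s}.
$$
Define
$$
f:=(s-\beta)(s+\gamma),\qquad
\beta:=\frac{R-1}{R(R+1)},\qquad \gamma:=\frac{R+1}{R(R-1)}.
$$
Using $R^{2}\beta\gamma=1$ and $(R^{2}-1)(\gamma-\beta)=4$, we find
$$
R^{2}(\Delta f+2f)=4s(1-s).
$$
The function $f$ is positive on the ball $\{s>\beta\}$, of radius
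$r_{1}:=R\arccos\beta$, and vanishes on its boundary. Multiplying by $f$ and
integrating, we see that the first Dirichlet eigenvalue of this ball is
smaller than $2$.

Let $M$ be compact K\"{a}hler with $\Ric\geq g$. If $\diam(M)\geq 2r_{1}$,
then $M$ contains two disjoint open balls of radius $r_{1}$. By (B), each
supports a function with Rayleigh quotient smaller than $2$. A non-zero linear
combination of these functions has mean zero, which contradicts (A). Hence
$\diam(M)<2r_{1}\leq\pi R-2R\beta$.
\end{proof}

\subsection{The lower bound}

Let $0<\varepsilon\leq\frac{1}{4}$ and $\delta:=e^{-2/\varepsilon^{2}}$.
Consider
$$
\alpha:=\tfrac{1}{2}\,\ddb\log\big(|z_{1}z_{2}|^{2}+|w|^{4}+
\delta(|z|^{2}+|w|^{2})^{2}\big).
$$
The argument of the logarithm is a positive definite hermitian form in the
quadratic monomials, so $\alpha$ is a K\"{a}hler form in $[\omega_{FS}]$. By
(D) there is a K\"{a}hler form $\omega=\varepsilon\omega_{FS}+\ddb a$ with
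\begin{equation}\label{twisted}
\rho=\omega+(n+1-\varepsilon)\alpha>\omega .
\end{equation}
By uniqueness, $a$ is invariant under $U(1)\times U(1)\times U(n-1)$ and under
the exchange of $z_{1}$ and $z_{2}$.

Where $z_{1}z_{2}\neq 0$ and $w\neq 0$, we use the functions
$$
X:=\varepsilon\log\Big|\frac{z_{1}}{z_{2}}\Big|,\qquad
y:=\log\frac{|w|^{2}}{|z_{1}z_{2}|},\qquad
S:=\frac{|z|^{2}+|w|^{2}}{|z_{1}z_{2}|}=2\cosh(X/\varepsilon)+e^{y}.
$$
Then $\omega=\ddb\Phi$, where $\Phi(X,y):=\varepsilon\log S+a$ is even in $X$.
We add a constant to $a$ so that $\Phi(0,0)=0$. Put
$$
h:=\frac{n+1-\varepsilon}{2}\log(1+e^{2y}+\delta S^{2})-(n-1)y .
$$
This is a convex function of $(X,y)$, even in $X$, and $h\geq|y|$.

We denote by $\nu$ the normalised volume measure of $\omega$, and we call
the image of $\nu$ under a map the law of that map. From now on we write
$$
\mu:=\Phi_{X},\qquad v(s):=\tfrac{n}{2}(1-|s|)^{n-1}\quad (|s|<1).
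$$

\begin{lem}\label{toric}
The following statements hold.
\begin{enumerate}
\item The function $\Phi$ is strictly convex, $|\Phi_{X}|<1$ and
$0<\Phi_{y}<\varepsilon$.
\item The function $\mu$ extends smoothly to $\CP^{n}$ and has law $v(s)ds$.
\item The law of $(X,y)$ is $c\,e^{-\Phi-h}dX\,dy$, for a constant
$c=c(\varepsilon)$.
\item The map $(X,y)$ is a Riemannian submersion onto
$(\R^{2},\frac{1}{2}D^{2}\Phi)$, and
$$
|\nabla\mu|^{2}=2\Phi_{XX},\qquad \Delta\mu=-2(\mu+h_{X}).
$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $\ddb X=0$ and $\ddb y=\tau$. With $(x_{1},x_{2})=(X,y)$, this gives
$$
g=\tfrac{1}{2}\sum_{j,l}\Phi_{x_{j}x_{l}}
(dx_{j}\,dx_{l}+d^{c}x_{j}\,d^{c}x_{l})+\Phi_{y}\,g_{\tau}.
$$
Hence $\Phi$ is strictly convex and $(X,y)$ is a Riemannian submersion as
stated. Moreover, the law of $(X,y)$ is proportional to
\begin{equation}\label{density}
\Phi_{y}^{n-2}\det(D^{2}\Phi)\,dX\,dy .
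\end{equation}

Since $a$ is bounded, $\Phi$ and $\varepsilon\log S$ have the same gradient
image. Thus $(\Phi_{X},\Phi_{y}/\varepsilon)$ is a diffeomorphism onto the
triangle $\{(s,\ell):\ell>0,\ |s|+\ell<1\}$, which proves (1). It sends
(\ref{density}) to a multiple of $\ell^{n-2}ds\,d\ell$, whose normalised
marginal is $v(s)ds$. The function $\mu$ is the sum of
$(|z_{1}|^{2}-|z_{2}|^{2})/(|z|^{2}+|w|^{2})$ and of the derivative of
$a/\varepsilon$ along the flow $[e^{s/2}z_{1}:e^{-s/2}z_{2}:w]$. It is
therefore smooth, and (2) follows.

For the Fubini-Study metric, the density (\ref{density}) is proportional to
$e^{(n-1)y}S^{-n-1}$. Equation (\ref{twisted}) says that
$\omega^{n}/\omega_{FS}^{n}$ is a constant multiple of
$$
e^{-a}\big((1+e^{2y}+\delta S^{2})^{1/2}/S\big)^{-(n+1-\varepsilon)}.
$$
Multiplying these two expressions gives (3). Finally, the gradient of $\mu$
for the metric $\frac{1}{2}D^{2}\Phi$ is $2\partial_{X}$. Its squared norm is
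$2\Phi_{XX}$, and its divergence for the measure in (3) is $-2(\mu+h_{X})$.
\end{proof}

\begin{lem}\label{tails}
For all $s\geq 0$ we have $\nu(|X|>s)\leq e^{-s/(n+1)}$. Moreover,
$$
\int\big(|\nabla\mu|^{2}+|\nabla^{2}\mu|^{2}\big)d\nu\leq C,
$$
with $C$ independent of $\varepsilon$.
\end{lem}

\begin{proof}
By (E), the law of $X$ has an even, log-concave density $p$. Both $\mu$ and
$h_{X}$ have the sign of $X$. Integrating $-\partial_{X}(c\,e^{-\Phi-h})$ over
$\{X>0\}$ gives
$$
p(0)=\int_{\{X>0\}}(\mu+h_{X})\,d\nu\geq\int_{0}^{1}s\,v(s)\,ds
=\frac{1}{2(n+1)}.
$$
The function $s\mapsto\nu(|X|>s)$ is log-concave on $[0,\infty)$, again by
(E). At $s=0$ it has value $1$ and derivative $-2p(0)$. This proves the first
claim.

Next, $S^{2}\leq 8e^{2|X|/\varepsilon}(1+e^{2y})$, so
\begin{equation}\label{small}
\delta S^{2}\leq 8e^{-1/\varepsilon^{2}}(1+e^{2y})
\qquad\text{if }\ |X|\leq\frac{1}{2\varepsilon}.
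\end{equation}
On the other hand,
$$
|h_{X}|\leq\frac{n+1}{\varepsilon}\cdot
\frac{\delta S^{2}}{1+e^{2y}+\delta S^{2}}.
$$
Together with the first claim, this yields
$$
\int h_{X}^{2}\,d\nu\leq\frac{(n+1)^{2}}{\varepsilon^{2}}
\Big(64e^{-2/\varepsilon^{2}}+e^{-1/(2(n+1)\varepsilon)}\Big).
$$
The right side is bounded for $0<\varepsilon\leq\frac14$. Hence $\Delta\mu$ is
bounded in $L^{2}(\nu)$. We conclude using $|\mu|\leq 1$, the identity
$\int|\nabla\mu|^{2}=-\int\mu\Delta\mu$, and Bochner's inequality
$\int|\nabla^{2}\mu|^{2}\leq\int(\Delta\mu)^{2}$.
\end{proof}

The limiting profile is the even function
\begin{equation}\label{limit}
\Theta_{*}(s):=\frac{1}{v(s)}\int_{s}^{1}r\,v(r)\,dr
=\frac{(1-|s|)(1+n|s|)}{n(n+1)},\qquad |s|<1 .
\end{equation}

\begin{prop}\label{gradient}
There is a sequence $\varepsilon\to 0$ with the following property. If
$G\in C^{1}([-1,1])$ satisfies $0\leq G'\leq(2\Theta_{*})^{-1/2}$, then
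$$
\int\big(|\nabla G(\mu)|-1\big)_{+}\,d\nu\longrightarrow 0 .
$$
\end{prop}

\begin{proof}
We pass to subsequences without changing the notation. By Lemma
\ref{toric}(1), the functions $\Phi$ converge locally uniformly to a convex
function $\Phi_{0}$ of $X$ alone. By convexity, $\mu\to\Phi_{0}'$ almost
everywhere on $\R^{2}$. By (\ref{small}), $h$ converges locally uniformly to
$$
h_{0}(y):=\tfrac{n+1}{2}\log(1+e^{2y})-(n-1)y .
$$
Since $e^{-\Phi-h}\leq e^{|X|-|y|/2}$, dominated convergence applies on every
strip $\{|X|\leq s\}$. Such a strip has $\nu$-measure between
$1-e^{-s/(n+1)}$ and $1$. It follows that the constants $c$ are bounded above
and away from zero. It also follows that the densities $c\,e^{-\Phi-h}$
converge in $L^{1}(\R^{2})$ to a probability density proportional to
$e^{-\Phi_{0}(X)-h_{0}(y)}$.

Let $c_{0}e^{-\Phi_{0}}dX$ be the first marginal of this limit. By Lemma
\ref{toric}(2), the monotone function $\Phi_{0}'$ sends it to $v(s)ds$. Hence
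$$
\int_{\Phi_{0}'(X)}^{1}v(s)\,ds=c_{0}\int_{X}^{\infty}e^{-\Phi_{0}},
$$
and $\Phi_{0}'$ is of class $C^{1}$. Differentiating, we get
$$
v(\Phi_{0}')\Phi_{0}''=c_{0}e^{-\Phi_{0}}
=c_{0}\int_{X}^{\infty}\Phi_{0}'e^{-\Phi_{0}}
=\int_{\Phi_{0}'}^{1}s\,v(s)\,ds .
$$
That is, $\Phi_{0}''=\Theta_{*}(\Phi_{0}')$.

We now show that $q:=|\nabla\mu|=\sqrt{2\Phi_{XX}}$ converges almost
everywhere. By Lemma \ref{toric}(4) and the inequality
$|\nabla q|\leq|\nabla^{2}\mu|$,
$$
|q_{X}|\leq|\nabla^{2}\mu|\sqrt{\Phi_{XX}/2},\qquad
|q_{y}|\leq|\nabla^{2}\mu|\sqrt{\Phi_{yy}/2}.
$$
Fix a rectangle in $\R^{2}$. The Lebesgue integrals of $\Phi_{XX}$ and
$\Phi_{yy}$ over it are uniformly bounded, by Lemma \ref{toric}(1). So is the
integral of $|\nabla^{2}\mu|^{2}$, by Lemma \ref{tails}, because the densities
$c\,e^{-\Phi-h}$ are uniformly positive on the rectangle. Thus $q$ is bounded
in $W^{1,1}_{\mathrm{loc}}(\R^{2})$. By Rellich's theorem, we may assume that
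$q\to q_{0}$ almost everywhere.

Since $q^{2}\to 2\Phi_{0}''$ as distributions, Fatou's lemma gives
$q_{0}^{2}\leq 2\Phi_{0}''=2\Theta_{*}(\Phi_{0}')$. Therefore
$$
|\nabla G(\mu)|=G'(\mu)\,q\longrightarrow G'(\Phi_{0}')\,q_{0}\leq 1
$$
almost everywhere. The densities converge in $L^{1}$, and $|\nabla G(\mu)|$ is
bounded in $L^{2}(\nu)$. The claim follows.
\end{proof}

\begin{prop}\label{lower}
We have $D_{n}\geq 2\sqrt{2n+2}\,\arctan\sqrt{n}$.
\end{prop}

\begin{proof}
Fix $0<b<1$. Choose $G$ as in Proposition \ref{gradient}, with
$G'=(2\Theta_{*})^{-1/2}$ on $[-b,b]$, and put $e:=(|\nabla G(\mu)|-1)_{+}$.
Each of the sets $\{\mu\leq -b\}$ and $\{\mu\geq b\}$ has $\nu$-measure
$\frac{1}{2}(1-b)^{n}$, independently of $\varepsilon$. The diameters are
bounded by Myers' theorem. By (C) and Proposition \ref{gradient}, along our
sequence there are minimal geodesics $\gamma$ from the first set to the second
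with $\int_{\gamma}e\to 0$. For these,
$$
G(b)-G(-b)\leq\int_{\gamma}|\nabla G(\mu)|
\leq\diam(\CP^{n},\omega)+\int_{\gamma}e .
$$
We let $\varepsilon\to 0$ and then $b\to 1$. By (\ref{limit}),
$$
D_{n}\geq\sqrt{2n+2}\int_{0}^{1}\frac{ds}{\sqrt{(1-s)(s+1/n)}}
=2\sqrt{2n+2}\,\arctan\sqrt{n}.\qedhere
$$
\end{proof}

\textbf{Proof of Theorem \ref{explicit}:} The two bounds are Propositions
\ref{upper} and \ref{lower}. With $\theta:=\arctan\sqrt{n}$, the lower bound is
$2\sqrt{2n}\,\theta/\sin\theta$. The function $\theta/\sin\theta$ is increasing
and $\theta>\pi/4$, so this number is larger than $\pi\sqrt{n}$.

With $\theta':=\pi/2-\theta$, the difference of the two bounds is
$$
\Big(\frac{4}{R+1}-\frac{3\pi}{R+\sqrt{R^{2}+3}}\Big)+
\Big(2\sqrt{2}\,\frac{\theta'}{\sin\theta'}-2\Big).
$$
The first term is negative, because $\sqrt{R^{2}+3}\leq R+1$. For $n\geq 3$ we
have $\theta'\leq\pi/6$, so the second term is at most $2\sqrt{2}\pi/3-2<1$.
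For $n=2$ the difference is less than $0.23$. \qed

\section{Examples}

(i) {\it Numerical values.} The following table, rounded to two decimals,
compares Theorem \ref{explicit} with the product of spheres and with Myers'
bound.
$$
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $\pi\sqrt{n}$ & lower bound & upper bound & $\pi\sqrt{2n-1}$\\
\hline
$2$ & $4.44$ & $4.68$ & $4.91$ & $5.44$\\
$3$ & $5.44$ & $5.92$ & $6.26$ & $7.02$\\
$10$ & $9.93$ & $11.86$ & $12.44$ & $13.69$\\
$100$ & $31.42$ & $41.82$ & $42.58$ & $44.32$\\
\hline
\end{tabular}
$$

(ii) {\it The order of Liu's gap.} As $n\to\infty$, Theorem \ref{explicit}
reads
$$
\pi\sqrt{2n}-2\sqrt{2}+o(1)\leq D_{n}\leq\pi\sqrt{2n}-2+o(1).
$$
In the normalisation $\Ric\geq(2n-1)g$, write the optimal K\"{a}hler diameter
bound as $\pi-\epsilon(n)$. Then
$$
\sqrt{2}+o(1)\leq\sqrt{n}\,\epsilon(n)\leq 2+o(1),
$$
so the gap has exact order $n^{-1/2}$.\\

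(iii) {\it Nodal balls of the projective space.} Give $\CP^{n}$ the
Fubini-Study metric with $\Ric=g$, and let $r$ be the distance from a point.
The function $\cos^{2}(r/\sqrt{2n+2})-\frac{1}{n+1}$ is an eigenfunction with
eigenvalue $2$, and it vanishes at
$$
r_{0}=\sqrt{2n+2}\,\arctan\sqrt{n}.
$$
Our lower bound is exactly $2r_{0}$. Suppose that, for K\"{a}hler manifolds,
(B) remained true for balls of radius $r_{0}$ with $\CP^{n}$ in place of the
sphere. The argument of Proposition \ref{upper} would then give
$D_{n}=2r_{0}$. We do not know whether this comparison holds.

\end{document}
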